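\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definitions}{Definitions}
\numberwithin{equation}{section}

\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newcommand{\cC}{\mathscr C}
\newcommand{\cS}{\mathscr S}
\newcommand{\cE}{\mathscr E}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title[Cohomology of current Lie algebras]
{Cohomology of current Lie algebras: a general formula in degree two, and none in higher degrees}
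\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B56; Secondary 13D03, 15A69, 53C10}

\begin{abstract}
We write the second cohomology of a general current Lie algebra $L\otimes A$ with coefficients in a current module $M\otimes V$ as a finite direct sum of tensor products of spaces depending on $(L,M)$ and on $(A,V)$. We prove that over an infinite field there is no such formula in any degree $n\ge 3$, even for the adjoint module.
\end{abstract}

\maketitle

\section*{Introduction}

Take a Lie algebra $L$ with a module $M$, and a unital commutative associative algebra $A$ with a unital module $V$. The current Lie algebra $L\otimes A$ and its current module $M\otimes V$ are given by
$$
[x\otimes a,y\otimes b]=[x,y]\otimes ab,\qquad
(x\otimes a)\bullet(m\otimes v)=(x\bullet m)\otimes(a\bullet v).
$$
By a \emph{K\"unneth formula in degree $n$} we mean an isomorphism
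$$
H^n(L\otimes A,M\otimes V)\simeq\bigoplus_{i=1}^r \mathscr F_i(L,M)\otimes\mathscr G_i(A,V)
$$
with a fixed finite list of constructions $\mathscr F_i,\mathscr G_i$, valid whenever one of the pairs $(L,M)$, $(A,V)$ is finite-dimensional. In degree $0$ the cohomology is $M^L\otimes V$. Zusmanovich \cite{low} proved a K\"unneth formula in degree $1$. In degree $2$ he treated one part of the cohomology and some special cases, and doubted that a closed general formula exists. We determine the degrees in which it does.

\begin{main}
Let the ground field have characteristic $\ne2,3$.
\begin{enumerate}
\item There is a K\"unneth formula in degree $2$, with $22$ explicit summands.
\item If the field is infinite, there is no K\"unneth formula in any degree $n\ge3$. This remains true if one considers only finite-dimensional algebras and the adjoint modules $M=L$, $V=A$.
\end{enumerate}
\end{main}

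The linear algebra we need is collected in \S1. In \S2 the Chevalley--Eilenberg complex is turned into a bicomplex. This gives the cohomology in all degrees for abelian $L$, and corrects \cite[Theorem 3.7]{low}. Part (i) is proved in \S3 (Theorem \ref{h2}), and part (ii) in \S4 (Theorem \ref{none}). In \S5 we revisit the structure functions of loop manifolds considered in \cite{low}.

Complete answers in degree $2$ were known for trivial coefficients (Zusmanovich \cite{ast,nonunital}, Neeb and Wagemann \cite{NW}), and for the adjoint module over particular simple algebras $L$ (Cathelineau \cite{cat}, Lecomte and Roger \cite{LR}, Zusmanovich \cite{def}, Grishkov and Zusmanovich \cite{GZ}). For semisimple $L$, Boe, Drupieski, Macedo and Nakano \cite{BDMN} studied $\operatorname{Ext}^2$ between simple $L\otimes A$-modules. The summand $H^n(L,M)\otimes V$, present in all degrees, appears in \cite[Lemma 1.1]{comp}; see also \cite{GD}.

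We borrow from \cite{low} the splitting of the cocycle equation by symmetry type. Our bicomplex is of Hochschild--Serre type \cite{HS}, and is standard for augmented $A$ (cf.\ \cite{BDMN}). The kernel of the multiplication $A\otimes A\to A$, which replaces the augmentation ideal, is prominent in \cite{NW}. The main new step in degree $2$ is Lemma \ref{key}, which rests on the classical pair symmetry of a curvature tensor. It reduces the coupled cocycle equations to the relative position of two flags. In degree $3$ we construct an infinite family of pairs $(A,V)$, each of which detects a prescribed value of the parameter in a family of three-dimensional Lie algebras.

\section*{Notations}

The ground field $K$ has characteristic $\ne2,3$. The spaces of cochains, cocycles, coboundaries and cohomology are denoted by $C^n$, $Z^n$, $B^n$, $H^n$. For vector spaces $U,U'$, we write $C^2(U,U')$ and $S^2(U,U')$ for the skew-symmetric and symmetric bilinear maps $U\times U\to U'$. The algebra $L$ acts on $\Hom(L^{\otimes q},M)$ by
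$$
(z\circ\varphi)(x_1,\dots,x_q)=z\bullet\varphi(x_1,\dots,x_q)-\sum_i\varphi(x_1,\dots,[z,x_i],\dots,x_q).
$$
A superscript $L$ denotes invariants, and $\Hom_L(L,M)=\Hom(L,M)^L$.

Put $\bar A=A/K1$ and $X^q=\Hom(\bar A^{\otimes q},V)$. Thus $X^2=X_+\oplus X_-$, where $X_+=S^2(\bar A,V)$ and $X_-=C^2(\bar A,V)$. For linear and bilinear maps on $L$ and on $\bar A$, put
\begin{align*}
\flat\theta(x,y)&=\theta([x,y]),&
\partial f(a,b)&=f(ab)-a\bullet f(b)-b\bullet f(a),\\
\flat\varphi(x,y,z)&=\varphi([x,y],z),&
\partial\gamma(a,b,c)&=\gamma(ab,c)-a\bullet\gamma(b,c)-b\bullet\gamma(a,c).
\end{align*}
Then $\partial$ maps $X^1$ to $X_+$, with kernel $\Der(A,V)$, and maps $X^2$ to $X^3$.

Let $\sigma$ be the operator averaging a trilinear map over the cyclic permutations of its arguments, and let $\pi=1-\sigma$. We abbreviate
$$
\varphi^\sigma=\sigma\flat\varphi,\quad \varphi^\pi=\pi\flat\varphi,\qquad
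\gamma^\sigma=\sigma\partial\gamma,\quad \gamma^\pi=\pi\partial\gamma,
$$
and call these the $\sigma$-part and the $\pi$-part. So $\varphi^\pi=0$ means that $\flat\varphi$ is totally skew-symmetric, and $\gamma^\pi=0$ means that $\partial\gamma$ is totally symmetric.

\section{Two lemmas from linear algebra}

Both lemmas are elementary, and the first is well known.

\begin{lemma}\label{flags}
Let $0=G_0\subseteq\dots\subseteq G_r=U$ and $0=F_0\subseteq\dots\subseteq F_s=U$ be two flags in a vector space. Let $T_{ij}\subseteq G_i\cap F_j$ be a set of representatives of a basis of
$$
(G_i\cap F_j)/(G_{i-1}\cap F_j+G_i\cap F_{j-1}).
$$
Then the union of the $T_{ij}$ is a basis of $U$, and $G_i\cap F_j$ is spanned by the $T_{i'j'}$ with $i'\le i$, $j'\le j$.
\end{lemma}

\begin{proof}
The spanning statement follows by induction on $i+j$. Given a nontrivial linear relation, take the lexicographically largest $(i,j)$ occurring in it, and let $v$ be the corresponding part of the relation. Then $v=g+w$ with $g\in G_{i-1}$ and $w\in G_i\cap F_{j-1}$. Since $g=v-w\in F_j$, the class of $v$ in the quotient is zero, a contradiction.
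\end{proof}

\begin{lemma}\label{cyclic}
Let $U,U'$ be $S_3$-modules, $\tau$ a transposition, $c$ a $3$-cycle, $\sigma=\frac13(1+c+c^2)$ and $\pi=1-\sigma$. Let $F\in U\otimes U'$ satisfy $(\tau\otimes1)F=-F$ and $(1\otimes\tau)F=F$. Then $\sum_{k=0}^2(c^k\otimes c^k)F=0$ if and only if $(\sigma\otimes\sigma)F=(\pi\otimes\pi)F=0$.
\end{lemma}

\begin{proof}
The idempotents $\sigma,\pi$ are central, and
$$
\sum_k(c^k\otimes c^k)F=3(\sigma\otimes\sigma)F+\sum_k(c^k\otimes c^k)(\pi\otimes\pi)F.
$$
This proves sufficiency. If $\pi u=u$ and $\tau u=\varepsilon u$ with $\varepsilon=\pm1$, then
$$
\tfrac12(1+\varepsilon\tau)c^{\pm1}u=\tfrac12(c+c^{-1})u=-\tfrac12u .
$$
So the operator $\frac12(1-\tau)\otimes\frac12(1+\tau)$ takes our sum to $3(\sigma\otimes\sigma)F+\frac32(\pi\otimes\pi)F$. These two terms lie in independent subspaces, which proves necessity.
\end{proof}

\section{A bicomplex, and the abelian case}

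No finiteness assumptions are made in this section.

Consider $A\otimes A$ as an $A$-algebra through the first factor. Let $I$ be the kernel of the multiplication $A\otimes A\to A$, and put $\delta a=1\otimes a-a\otimes1$. Then $A\otimes A=A\oplus I$, the map $\delta$ identifies $I$ with the free $A$-module on $\bar A$, and
\begin{equation}\label{prod}
\delta a\,\delta b=\delta(ab)-a\,\delta b-b\,\delta a .
\end{equation}
Hence $X^q=\Hom_A(I\otimes_A\dots\otimes_AI,V)$, and $\partial$ is dual to the multiplication of the first two factors. In particular,
\begin{equation}\label{ddf}
(\partial f)^\pi=0\quad\text{for all } f\in X^1 .
\end{equation}

\begin{proposition}\label{bicomplex}
The complex $C^*(L\otimes A,M\otimes V)$ is isomorphic to the total complex of a bicomplex with terms
$$
C^{p,q}=C^p\bigl(L,\Hom(\wedge^q(L\otimes\bar A),M\otimes V)\bigr).
$$
Its first differential $d'$ is the Chevalley--Eilenberg differential of $L$, acting on the factors $L$ and $M$ of the coefficients. Its second differential is, up to sign, that of the Lie $A$-algebra $L\otimes I$ with trivial coefficients. The row $q=0$ is a direct summand.
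\end{proposition}

\begin{proof}
The algebra $L\otimes A$ acts on $M\otimes V$ by $A$-linear maps. By extension of scalars, its cochains are therefore the same as the $A$-multilinear cochains of the Lie $A$-algebra $L\otimes(A\otimes A)$, which acts through the multiplication map. This algebra is the semidirect sum of the scalar extension of $L$ and the ideal $L\otimes I$, and the ideal acts trivially. Sorting cochains by the number $q$ of arguments from the ideal gives the bicomplex. The second differential vanishes for $q=0$, again because the ideal acts trivially.
\end{proof}

\begin{corollary}\label{abelian}
If $L$ is abelian, then for every $n$
$$
H^n(L\otimes A,M\otimes V)\simeq\bigoplus_{p+q=n}\Hom\bigl(\wedge^q(L\otimes\bar A),H^p(L,M\otimes V)\bigr).
$$
Here $H^p(L,M\otimes V)=H^p(L,M)\otimes V$ if $L$ or $V$ is finite-dimensional.
\end{corollary}

\begin{proof}
The second differential is zero, and $L$ acts trivially on $L\otimes\bar A$.
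\end{proof}

\begin{remark}
For $n=2$ this disagrees with \cite[Theorem 3.7]{low}, and the following example shows that the latter needs correction. Let $L=\langle\partial/\partial x,\partial/\partial y\rangle$ act on $M=\langle1,x,y\rangle$, and let $A=K[\varepsilon]/(\varepsilon^2)$, $V=A/(\varepsilon)$. The spaces $H^p(L,M)$ have dimensions $1,3,2$ for $p=0,1,2$. Now $L\otimes A=L\oplus L\varepsilon$, where $L\varepsilon$ acts trivially, so $H^2(L\otimes A,M\otimes V)$ has dimension $2+3\cdot2+1=9$. The five summands in \cite[Theorem 3.7]{low} have dimensions $2,0,1,0,4$.
\end{remark}

\section{The second cohomology group}

Throughout this section one of the pairs $(L,M)$, $(A,V)$ is finite-dimensional.

The row $q=0$ of the bicomplex contributes $H^2(L,M)\otimes V$. A $2$-cochain of the remaining part is a pair $(\xi,\eta)$, with $\eta=\eta_++\eta_-$ and
$$
\xi\in C^1(L,\Hom(L,M))\otimes X^1,\quad
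\eta_+\in C^2(L,M)\otimes X_+,\quad
\eta_-\in S^2(L,M)\otimes X_- .
$$
Since $1\otimes a=a\otimes1+\delta a$, the corresponding cochain of $L\otimes A$ is
\begin{equation}\label{explicit}
(x\otimes a,\,y\otimes b)\mapsto
a\bullet\xi(x)(y\otimes b)-b\bullet\xi(y)(x\otimes a)+\eta(x\otimes a,y\otimes b).
\end{equation}
Evaluate the cocycle equation on triples with one, two and three arguments in $L\otimes I$, using \eqref{prod}. Writing $\eta=\sum_i\varphi_i\otimes\gamma_i$, we obtain
\begin{gather}
(d'\otimes1)\xi=0,\label{c1}\\
(d'\otimes1)\eta_++(\flat\otimes\partial)\xi=0,\qquad (d'\otimes1)\eta_-=0,\label{c2}\\
\sum_i\varphi_i^\sigma\otimes\gamma_i^\sigma=0,\qquad
\sum_i\varphi_i^\pi\otimes\gamma_i^\pi=0.\label{c3}
\end{gather}
In \eqref{c2}, $(d'\varphi)(z)=z\circ\varphi$, and $\flat$ is applied to the values of $1$-cochains. The third evaluation says that the cyclic sum of $\sum_i\flat\varphi_i\otimes\partial\gamma_i$ is zero, which is \eqref{c3} by Lemma \ref{cyclic}. The coboundaries are spanned by the pairs
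\begin{equation}\label{cob}
(d'\theta\otimes f,\,-\flat\theta\otimes\partial f),\qquad\theta\in\Hom(L,M),\ f\in X^1 .
\end{equation}

Put $\cC=C^2(L,M)^L$ and $\cS=S^2(L,M)^L$. Each of the two equations \eqref{c3} couples $\cC$ with $\cS$, so a priori one could get arbitrarily long chains of coupled unknowns. The next lemma cuts these chains.

\begin{lemma}\label{key}
If $\varphi\in\cC$ and $\varphi^\pi\in\cS^\pi$, then $\flat\varphi\in\flat\cS$.
\end{lemma}

\begin{proof}
Choose $\psi\in\cS$ with $\psi^\pi=\varphi^\pi$, and put $\Theta=\varphi-\psi$. Then $\Theta$ is invariant and $\flat\Theta$ is totally skew-symmetric. Define
$$
R(x,y,z,u)=\Theta([x,y],[z,u])=\Theta([[z,u],x],y).
$$
By the first expression, $R$ is skew-symmetric in $x,y$ and in $z,u$. By the second expression and the Jacobi identity, its cyclic sum over $x,z,u$ is zero. These are the identities of a curvature tensor, and they imply $R(x,y,z,u)=R(z,u,x,y)$. Thus $\Theta$ is symmetric on $[L,L]\times[L,L]$. Moreover, by invariance,
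\begin{align*}
w\bullet\Theta([x,y],z)&=\Theta([w,[x,y]],z)+\Theta([x,y],[w,z])\\
&=-R(w,z,x,y)+R(x,y,w,z)=0 .
\end{align*}
So $\Theta([L,L],L)\subseteq M^L$.

Choose a vector space complement to $[L,L]$ in $L$. The restriction of $\Theta$ to $[L,L]\times L$ extends to a symmetric bilinear map $\kappa:L\times L\to M^L$ vanishing on pairs from this complement. Then $\flat\kappa=\flat\Theta$, and
$$
(z\circ\kappa)(x,y)=-\Theta([z,x],y)-\Theta([z,y],x)=0 .
$$
Hence $\kappa\in\cS$ and $\flat\varphi=\flat(\psi+\kappa)$.
\end{proof}

We now introduce the spaces entering the formula. Those in (i)--(iv) depend only on $(L,M)$, and those in (v)--(vi) only on $(A,V)$.

\begin{definitions}\hfill
\begin{enumerate}
\item[(i)] $\cE$ is the space of pairs $(\xi,\varphi)\in Z^1(L,\Hom(L,M))\times C^2(L,M)$ such that
$$
(z\circ\varphi)(x,y)+\xi(z)([x,y])=0 .
$$
Put $E_2=H^1(L,\Hom(L,M))$. Let $E_1\subseteq E_2$ consist of the classes of $\xi$ for $(\xi,\varphi)\in\cE$, and let $E_0\subseteq E_1$ consist of those for which one can take $\varphi^\sigma=0$.
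\smallskip

\item[(ii)] $\cB=\flat\Hom_L(L,M)$, $P_0=0$, and
\begin{gather*}
P_1=\set{\varphi\in\cC}{\flat\varphi=0},\qquad P_3=\set{\varphi\in\cC}{\varphi^\sigma=0},\\
P_2=\set{\varphi\in P_3}{\flat\varphi\in\flat\cS}.
\end{gather*}
The Jacobi identity gives $\cB\subseteq P_3$. For $i=1,2,3$ put
$$
\Pi_i'=\frac{P_i\cap\cB}{P_{i-1}\cap\cB},\qquad
\Pi_i''=\frac{P_i}{P_{i-1}+P_i\cap\cB}.
$$

\item[(iii)] $N_1=\set{\psi\in\cS}{\flat\psi=0}$, $\ N_3=\set{\psi\in\cS}{\psi^\sigma=0}$, and

\noindent $N_2=\set{\psi\in N_3}{\psi^\pi\in\cC^\pi}$.
\smallskip

\item[(iv)] In $C^3(L,M)$ put $F_0=G_0=0$, $F_3=G_6=C^3(L,M)$, and
\begin{align*}
F_1&=\set{\psi^\sigma}{\psi\in\cS,\ \psi^\pi=0},& F_2&=\cS^\sigma,\\
G_1&=\set{\varphi^\sigma}{\varphi\in\cC,\ \varphi^\pi=0},& G_2&=G_3\cap F_1,\\
G_3&=\set{\varphi^\sigma}{\varphi\in\cC,\ \flat\varphi\in\flat\cS},& G_4&=\cC^\sigma,\\
G_5&=\set{\varphi^\sigma}{(\xi,\varphi)\in\cE}.
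\end{align*}
These are two flags: $G_1\subseteq G_2$ by Lemma \ref{key}, and the other inclusions are clear. Put
$$
\Gamma_{ij}=(G_i\cap F_j)/(G_{i-1}\cap F_j+G_i\cap F_{j-1}).
$$

\item[(v)] $U_1=X_+$, $\ U_2=\set{\gamma\in X^2}{\gamma^\pi=0}$, $\ U_3=U_2\cap X_+$;

\noindent $Y_1=X_-$, $\ Y_2=U_2\cap X_-$, $\ Y_3=0$.

\noindent By \eqref{ddf}, each $U_i$ contains $\partial X^1$.
\smallskip

\item[(vi)] With $j=1,2,3$,
\begin{align*}
W_{11}&=\set{\gamma\in X^2}{\gamma^\sigma=0},\\
W_{21}&=\set{(\alpha,\beta,\beta')\in X_+\times X_-\times X_-}{(\alpha+\beta)^\sigma=0,\ (\alpha+\beta')^\pi=0},\\
W_{32}&=\set{\gamma\in X^2}{\partial\gamma=0},\\
W_{4j}&=\set{(\alpha,\beta)\in U_3\times Y_j}{(\alpha+\beta)^\sigma=0},\\
W_{5j}&=\set{(f,\beta)\in X^1\times Y_j}{(\partial f+\beta)^\sigma=0},\\
W_{6j}&=\set{\beta\in Y_j}{\beta^\sigma=0}.
\end{align*}
Let $J$ be the set of the eleven pairs of indices occurring here other than $(6,3)$; note that $W_{63}=0$.
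\end{enumerate}
\end{definitions}

\begin{remark}
Many of these spaces are familiar. The space $U_3$ consists of the normalized Harrison $2$-cocycles, so $U_3/\partial X^1=Har^2(A,V)$. Further, $W_{32}=\Hom(\bar A,\Der(A,V))$, the spaces $W_{43}$ and $W_{62}$ consist of the symmetric and skew-symmetric biderivations, and $W_{61}$ consists of the cyclic $1$-cocycles. Finally, $W_{53}$ is the space of differential operators $A\to V$ of order $\le2$ which kill $1$.
\end{remark}

\begin{theorem}\label{h2}
\begin{align*}
H^2(L\otimes A,M\otimes V)\simeq{}& H^2(L,M)\otimes V\ \oplus\ E_0\otimes X^1\ \oplus\ \frac{E_2}{E_1}\otimes\Der(A,V)\\
&\oplus\ \bigoplus_{i=1}^3\Bigl(\Pi_i'\otimes\frac{U_i}{\partial X^1}\ \oplus\ \Pi_i''\otimes U_i\Bigr)\\
&\oplus\ N_1\otimes Y_1\ \oplus\ \frac{N_3}{N_2}\otimes Y_2\ \oplus\ \bigoplus_{(i,j)\in J}\Gamma_{ij}\otimes W_{ij}.
\end{align*}
The isomorphism depends on choices made for $(L,M)$ only.
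\end{theorem}

\begin{proof}
We choose bases on the Lie algebra side in which \eqref{c1}--\eqref{cob} fall apart into independent blocks.

Apply Lemma \ref{flags} to the flags $G_\bullet$, $F_\bullet$, and let $T=\bigcup T_{ij}$ be the resulting basis of $C^3(L,M)$. Since $G_2=G_3\cap F_1$ and $G_3\subseteq F_2$, the only sets $T_{ij}$ with $i\le3$ which can be nonempty are $T_{11},T_{21},T_{32}$.

Apply the same lemma to the flags $P_\bullet$ and $0\subseteq\cB\subseteq P_3$. We get a basis $R_1\cup R_2\cup R_3$ of $P_3$, where $R_i=R_i'\cup R_i''$ represents bases of $\Pi_i'$ and $\Pi_i''$. The union of the $R_i'$ is a basis of $\cB$.

\smallskip
\emph{Step 1: the component $\xi$.}
The surjection $\cE\to E_1$ has kernel spanned by the pairs $(d'\theta,-\flat\theta)$ and the pairs $(0,\varphi)$ with $\varphi\in\cC$. As $(\flat\theta)^\sigma=0$, the map $(\xi,\varphi)\mapsto\varphi^\sigma$ induces an isomorphism $E_1/E_0\simeq G_5/G_4$.

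We can therefore choose pairs $(\xi_\nu,\varphi_\nu)\in\cE$ of two kinds, such that the classes of the $\xi_\nu$ form a basis of $E_1$. The pairs of the first kind have $\varphi_\nu^\sigma=0$ and give a basis of $E_0$. The pairs $(\xi_t,\varphi_t)$ of the second kind are indexed by $t\in\bigcup_jT_{5j}$ and have $\varphi_t^\sigma=t$. Choose also cocycles $\xi'_\mu$ representing a basis of $E_2/E_1$.

Let $(\xi,\eta)$ be a cocycle. By \eqref{c1}, after subtracting a coboundary we have
$$
\xi=\sum_\nu\xi_\nu\otimes f_\nu+\sum_\mu\xi'_\mu\otimes f'_\mu .
$$
Now $\flat\xi_\nu=-d'\varphi_\nu$, while the $\flat\xi'_\mu$ are linearly independent modulo $d'C^2(L,M)$ by the definition of $E_1$. So \eqref{c2} is equivalent to
$$
\partial f'_\mu=0,\qquad
\eta_+=\sum_\nu\varphi_\nu\otimes\partial f_\nu+\eta_0\ \text{ with }\eta_0\in\cC\otimes X_+,\qquad
\eta_-\in\cS\otimes X_- .
$$
The coboundaries preserving this normal form come from $\Hom_L(L,M)\otimes X^1$. They change $\eta_0$ by an arbitrary element of $\cB\otimes\partial X^1$, and change nothing else.

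The $f'_\mu$ do not enter \eqref{c3}, and give the summand $(E_2/E_1)\otimes\Der(A,V)$. By \eqref{ddf}, the $f_\nu$ do not enter the second equation of \eqref{c3}.

\smallskip
\emph{Step 2: a basis of $\cC$.}
For $t\in T_{ij}$ with $i\le4$ choose $\varphi_t\in\cC$ with $\varphi_t^\sigma=t$. Require that $\varphi_t^\pi=0$ if $i=1$, and that $\flat\varphi_t\in\flat\cS$ if $i=2,3$. These elements together with $R_1\cup R_2\cup R_3$ form a basis of $\cC$.

The map $\varphi\mapsto\varphi^\sigma$ sends the subspace $\set{\varphi\in\cC}{\varphi^\pi=0}$ onto $G_1$ with kernel $P_1$. So this subspace has the basis $R_1\cup\set{\varphi_t}{t\in T_{11}}$, and the $\pi$-parts of the other basis vectors form a basis of $\cC^\pi$.

By Lemma \ref{key}, the subspace $\set{\varphi\in\cC}{\varphi^\pi\in\cS^\pi}$ is sent onto $G_3$ with kernel $P_2$. It follows that $\cC^\pi\cap\cS^\pi$ has the basis
\begin{equation}\label{common}
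\rho^\pi\ \ (\rho\in R_2),\qquad\varphi_t^\pi\ \ (t\in T_{21}\cup T_{32}).
\end{equation}

\smallskip
\emph{Step 3: a basis of $\cS$.}
For $t\in T_{ij}$ with $j\le2$ choose $\psi_t\in\cS$ with $\psi_t^\sigma=t$. Require that $\psi_t^\pi=0$ if $j=1$, and that $\flat\psi_t=\flat\varphi_t$ if $t\in T_{32}$. For $t\in T_{21}$ choose $\psi_t'\in\cS$ with $\flat\psi_t'=\flat\varphi_t-\flat\psi_t=\varphi_t^\pi$. For $\rho\in R_2$ choose $\psi_\rho\in\cS$ with $\flat\psi_\rho=\flat\rho=\rho^\pi$. Thus the elements \eqref{common} are the $\pi$-parts of the $\psi_\rho$, the $\psi'_t$, and the $\psi_t$ with $t\in T_{32}$.

The $\psi_\rho$ and $\psi'_t$ lie in $N_2$ and are independent modulo $N_1$. They also span $N_2/N_1$. Indeed, given $\psi\in N_2$, subtract from it the combination of the $\psi_\rho$, $\psi'_t$ and $\psi_t$ $(t\in T_{32})$ with the same $\pi$-part. The $\sigma$-part of the difference lies both in $F_1$ and in the span of $T_{32}$, so it is zero. Hence no $\psi_t$ occurs, and the difference lies in $N_1$.

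Let $Q_1$ be a basis of $N_1$, and let $Q_3$ represent a basis of $N_3/N_2$. Then $Q_1$, $Q_3$ and all the $\psi_\rho$, $\psi'_t$, $\psi_t$ form a basis of $\cS$. As in Step 2, $Q_1$ and the $\psi_t$ with $j=1$ form a basis of $\set{\psi\in\cS}{\psi^\pi=0}$, and the $\pi$-parts of the other basis vectors form a basis of $\cS^\pi$. This basis contains \eqref{common}. Consequently, the union of our bases of $\cC^\pi$ and $\cS^\pi$ is a basis of $\cC^\pi+\cS^\pi$.

\smallskip
\emph{Step 4: the equations.}
Expand $\eta_0$ and $\eta_-$ in the chosen bases, with coefficients $\alpha\in X_+$ and $\beta,\beta'\in X_-$. The first equation of \eqref{c3} gives one condition for each $t\in T$. The second gives one condition for each basis vector of $\cC^\pi+\cS^\pi$. The system splits into the following blocks. In the last three rows the term with $\beta$ is absent if $j=3$.
$$
\renewcommand{\arraystretch}{1.2}
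\begin{array}{l|l|l|l}
\text{index}&\text{terms of the cocycle}&\text{conditions}&\text{space}\\ \hline
\nu\text{ of first kind}&(\xi_\nu\otimes f,\ \varphi_\nu\otimes\partial f)&\text{none}&X^1\\
\rho\in R_1&\rho\otimes\alpha&\text{none}&U_1\\
\rho\in R_2&\rho\otimes\alpha+\psi_\rho\otimes\beta&(\alpha+\beta)^\pi=0&U_2\\
\rho\in R_3&\rho\otimes\alpha&\alpha^\pi=0&U_3\\
\psi\in Q_1&\psi\otimes\beta&\text{none}&Y_1\\
\psi\in Q_3&\psi\otimes\beta&\beta^\pi=0&Y_2\\
t\in T_{11}&\varphi_t\otimes\alpha+\psi_t\otimes\beta&(\alpha+\beta)^\sigma=0&W_{11}\\
t\in T_{21}&\varphi_t\otimes\alpha+\psi_t\otimes\beta+\psi'_t\otimes\beta'&(\alpha+\beta)^\sigma=(\alpha+\beta')^\pi=0&W_{21}\\
t\in T_{32}&\varphi_t\otimes\alpha+\psi_t\otimes\beta&(\alpha+\beta)^\sigma=(\alpha+\beta)^\pi=0&W_{32}\\
t\in T_{4j}&\varphi_t\otimes\alpha+\psi_t\otimes\beta&(\alpha+\beta)^\sigma=\alpha^\pi=0,\ \beta\in Y_j&W_{4j}\\
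t\in T_{5j}&(\xi_t\otimes f,\ \varphi_t\otimes\partial f+\psi_t\otimes\beta)&(\partial f+\beta)^\sigma=0,\ \beta\in Y_j&W_{5j}\\
t\in T_{6j}&\psi_t\otimes\beta&\beta^\sigma=0,\ \beta\in Y_j&W_{6j}
\end{array}
$$
It remains to factor out $\cB\otimes\partial X^1$, which is the direct sum of the spaces $\rho\otimes\partial X^1$ over $\rho\in R_1'\cup R_2'\cup R_3'$. This replaces $U_i$ by $U_i/\partial X^1$ in the blocks with $\rho\in R_i'$, and the theorem follows.
\end{proof}

\begin{remarks}
(i) The table and \eqref{explicit}, with the cocycles $(\xi'_\mu\otimes f',0)$ of Step 1 and those induced from $H^2(L,M)\otimes V$, give explicit representatives of all cohomology classes. We do not claim that the number of summands is minimal.

(ii) If $\varphi\in\cC$ and $\flat\varphi\in\flat\cS$, then $\varphi$ is both symmetric and skew-symmetric on $[L,L]\times[L,L]$, and so vanishes there. For perfect $L$ we thus have $P_2=N_1=G_3=0$, and eight of the summands disappear.
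\end{remarks}

\section{The third and higher cohomology groups}

In this section $K$ is infinite. Part (ii) of the Main Theorem follows from a statement about dimensions.

\begin{theorem}\label{none}
Let $n\ge3$. There is no finite collection of real-valued functions $\mathscr F_1,\dots,\mathscr F_r,\mathscr G_1,\dots,\mathscr G_r$ such that
$$
\dim H^n(L\otimes A,M\otimes V)=\sum_{i=1}^r\mathscr F_i(L,M)\,\mathscr G_i(A,V)
$$
for all finite-dimensional $L,M,A,V$. There is no such collection even if the equality is required only for $M=L$ and $V=A$.
\end{theorem}

We use the standard semicontinuity of rank. Suppose that a matrix, or a finite complex of finite-dimensional spaces, depends polynomially on $\lambda\in K$. The dimension of its kernel, or of its cohomology in a given degree, is at least the \emph{generic} dimension, computed over the field $K(\lambda)$. Equality holds for all but finitely many $\lambda$. At the exceptional values we say that the dimension \emph{jumps}. If it jumps at $\lambda_0$ for one direct summand of a complex, then it jumps at $\lambda_0$ for the whole complex.

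Let $L_\lambda=\langle h,e,f\rangle$ be the Lie algebra with
$$
[h,e]=\lambda e,\qquad[h,f]=f,\qquad[e,f]=0 .
$$
Let $M_\lambda=\langle m_0,m_1\rangle$ be the module on which $f$ acts by zero and
$$
h\bullet m_0=2m_0,\quad h\bullet m_1=(\lambda+2)m_1,\quad e\bullet m_0=m_1,\quad e\bullet m_1=0 .
$$
Grade both by $\mathbb Z^2$, giving $h,e,f,m_0,m_1$ the weights $(0,0)$, $(1,0)$, $(0,1)$, $(0,2)$, $(1,2)$.

\begin{lemma}\label{weight}
The component of weight zero of $H^3(L_\lambda\otimes A,M_\lambda\otimes V)$ is isomorphic to the space of maps $\Theta\in\Hom(\bar A\otimes\wedge^2A,V)$ satisfying
\begin{multline}\label{theta}
\lambda\Theta(ua,b,c)+\Theta(a,ub,c)+\Theta(a,b,uc)\\
=(\lambda+2)\,u\bullet\Theta(a,b,c)+\lambda\,a\bullet\Theta(u,b,c).
\end{multline}
\end{lemma}

\begin{proof}
Put $\mathfrak a=h\otimes A$, $\mathscr M_0=\Hom(\wedge^2A,V)$ and $\mathscr M_1=\Hom(A\otimes\wedge^2A,V)$. A homogeneous cochain of weight zero has two arguments from $f\otimes A$ and any number from $\mathfrak a$. Either it has no other arguments and takes values in $m_0\otimes V$, or it has one more argument from $e\otimes A$ and takes values in $m_1\otimes V$. So the $n$-cochains of weight zero form the space
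$$
C^{n-2}(\mathfrak a,\mathscr M_0)\oplus C^{n-3}(\mathfrak a,\mathscr M_1).
$$
Here $h\otimes u$ takes $\Theta\in\mathscr M_1$ to the map
$$
(\lambda+2)\,u\bullet\Theta(a,b,c)-\lambda\Theta(ua,b,c)-\Theta(a,ub,c)-\Theta(a,b,uc).
$$
The action of $e\otimes A$ gives the injective $\mathfrak a$-module map $\iota:\mathscr M_0\to\mathscr M_1$ with $(\iota\Theta')(a,b,c)=a\bullet\Theta'(b,c)$. Up to signs and a shift, our complex is the mapping cone of $C^*(\mathfrak a,\iota)$. Its third cohomology is therefore $(\mathscr M_1/\iota\mathscr M_0)^{\mathfrak a}$. Each class in the quotient has a unique representative with $\Theta(1,b,c)=0$, and the invariance of the class is expressed by \eqref{theta}.
\end{proof}

Let $S$ be a submonoid of the nonnegative integers containing all large integers. We shall take for $A$ a truncation of $K[S]=\langle t^s\mid s\in S\rangle$. For maps of the form $\Theta(t^a,t^b,t^c)=P(a,b,c)\,t^{a+b+c}$ with $a,b,c\in S$, the conditions of Lemma \ref{weight} become
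\begin{equation}\label{P}
\begin{gathered}
P(0,b,c)=0,\qquad P(a,b,c)=-P(a,c,b),\\
\begin{aligned}
\lambda P(a+u,b,c)+P(a,b+u,c)&+P(a,b,c+u)\\
&=(\lambda+2)P(a,b,c)+\lambda P(u,b,c).
\end{aligned}
\end{gathered}
\end{equation}

\begin{lemma}\label{solutions}
Over any field of characteristic $\ne2,3$, and for $\lambda\ne0,-1,-2$, the scalar solutions of \eqref{P} on $S^3$ form a three-dimensional space. With $s=b+c$ and $d=b-c$, it has the basis
$$
ad,\qquad ad(a-\lambda s),\qquad ad\bigl(4a^2-6\lambda as+3\lambda^2s^2-\lambda(\lambda+2)d^2\bigr).
$$
\end{lemma}

\begin{proof}
In the variables $a,s,d$ the last equation of \eqref{P} reads $\lambda\Delta_1+\Delta_2=0$, where
\begin{align*}
\Delta_1&=P(a+u,s,d)-P(a,s,d)-P(u,s,d),\\
\Delta_2&=P(a,s+u,d+u)+P(a,s+u,d-u)-2P(a,s,d).
\end{align*}
For the three listed functions, $\Delta_1$ equals $0$, $2aud$ and $12aud(a+u-\lambda s)$ respectively, and $\Delta_2=-\lambda\Delta_1$. So they are solutions. They are independent as functions on $S^3$, since they are independent polynomials of degree at most $3$ in each of $a,b,c$.

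For the upper bound, let $B=K[S^3]\subseteq K[x_1,x_2,x_3]$. Let $\mathfrak j$ be the ideal with the basis $(x_1^a-1)x_2^bx_3^c$, $a\ne0$. Let $\mathfrak p$ be the ideal generated by
$$
p_u=\lambda x_1^u+x_2^u+x_3^u-(\lambda+2),\qquad u\in S .
$$
A solution $P$ is the same as a linear functional on $\mathfrak j/\mathfrak p\mathfrak j$ which changes sign when $x_2$ and $x_3$ are exchanged.

A zero of $\mathfrak p$ over the algebraic closure is a triple of multiplicative characters $\chi_i$ of the monoid $S$ with $\lambda\chi_1+\chi_2+\chi_3=\lambda+2$. Distinct characters are linearly independent, and no nonempty subsum of $\lambda,1,1$ vanishes. So all $\chi_i$ equal $1$. Thus $B/\mathfrak p$ is a local ring, and $\mathfrak j/\mathfrak p\mathfrak j$ is unchanged by localization at the point $x_1=x_2=x_3=1$.

Put $z_i=x_i-1$. Since $S$ contains two consecutive integers, the local ring of $B$ at this point is that of $K[z_1,z_2,z_3]$ at the origin, and $\mathfrak j$ becomes the principal ideal $(z_1)$. Hence $\mathfrak j/\mathfrak p\mathfrak j\simeq B/\mathfrak p$, compatibly with the exchange.

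The sequence $p_u$, $u\in\mathbb Z$, satisfies the linear recurrence with characteristic polynomial $(Z-1)\prod_i(Z-x_i)$, whose extreme coefficients are units of the local ring. It vanishes modulo $\mathfrak p$ for large $u$, and so for all $u$. Therefore
$$
q_k=\lambda z_1^k+z_2^k+z_3^k=0\quad\text{in }B/\mathfrak p\qquad(k=1,2,3).
$$
Put $z=z_1$ and $y=(z_2-z_3)/2$. These three relations give, in turn,
$$
z_2,z_3=-\tfrac12\lambda z\pm y,\qquad y^2=-\tfrac14\lambda(\lambda+2)z^2,\qquad\tfrac12\lambda(\lambda+1)(\lambda+2)z^3=0 .
$$
So the part of $B/\mathfrak p$ which is odd under the exchange is spanned by $y,zy,z^2y$.
\end{proof}

The $q_k$ are deformed Newton sums. The role of their vanishing subsums of coefficients is known from work of Sergeev and Veselov; see \cite{BCES,ER}.

\begin{proposition}\label{jump}
For each $\lambda_0\in K\setminus\{0,-1,-2\}$ there are a finite-dimensional algebra $A$ and a finite-dimensional $A$-module $V$ such that $\dim H^3(L_\lambda\otimes A,M_\lambda\otimes V)$ jumps at $\lambda_0$.
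\end{proposition}

\begin{proof}
Put $(i,j,k)=(7,8,10)$ in characteristic $0$, and $(i,j,k)=(5p+1,5p+3,4p-1)$ in characteristic $p$. Let $g=\min(i,j,k)$. The six sums of two of these numbers are distinct and lie in $[2g,3g)$. Moreover,
$$
i,\ j,\ k,\quad i-j,\ i-k,\ j-k,\quad j-2i,\ k-2i,\ i-2k
$$
are all nonzero in $K$. Let $S=\{0,i,j,k\}\cup\set{s}{s\ge2g}$.

Given $\tau\in K$, define subspaces $V_w\subseteq K^2$ by
$$
V_{i+j}=K(0,1),\quad V_{i+k}=K(1,0),\quad V_{2i}=K(1,1),\quad V_{2k}=K(\tau,1),
$$
with $V_w=K^2$ for the other $w\ge2g$, and $V_w=0$ for $w<2g$. Then $V^\infty=\bigoplus_wV_wt^w$ is a graded $K[S]$-module. Let $\cD^\infty(\lambda)$ be the space of solutions $P:S^3\to K^2$ of \eqref{P} with $P(a,b,c)\in V_{a+b+c}$. We compute it for $\lambda\ne0,-1,-2$.

A solution vanishes unless $a\ne0$ and $b\ne c$. So its only possibly nonzero values with $a+b+c<3g$ are $P(a,b,0)=-P(a,0,b)$, where $a,b\in\{i,j,k\}$. By Lemma \ref{solutions}, each coordinate of $P$ is given by three constants, and $P(a,b,0)/ab$ has the form
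$$
Q(a,b)=c_0+c_1(a-\lambda b)+c_2\bigl(2a^2-3\lambda ab+\lambda(\lambda-1)b^2\bigr).
$$
We have
$$
Q(i,j)-Q(j,i)=(1+\lambda)(i-j)\bigl(c_1+(2-\lambda)(i+j)c_2\bigr).
$$
Hence the $Q$ vanishing at $(i,j)$ and $(j,i)$ are the multiples of the polynomial $Q_{ij}$ with
$$
c_2=1,\qquad c_1=(\lambda-2)(i+j),\qquad c_0=(\lambda^2+2)ij-\lambda(i^2+j^2).
$$
For any $l$,
$$
Q_{ij}(l,l)=(\lambda^2+2)(l-i)(l-j)-\lambda\bigl(i^2+j^2-3(i+j)l+4l^2\bigr).
$$
In particular, $Q_{ij}(i,i)=-\lambda(j-i)(j-2i)$. The same formulas hold for $Q_{ik}=Q_{ki}$.

The conditions in degrees $i+j$ and $i+k$ say that the two coordinates of $P$ correspond to $vQ_{ij}$ and $v'Q_{ik}$, for some scalars $v,v'$. The conditions in degrees $2i$ and $2k$ say that
$$
vQ_{ij}(i,i)=v'Q_{ik}(i,i),\qquad vQ_{ij}(k,k)=\tau v'Q_{ik}(k,k).
$$
The values $Q_{ij}(i,i)$, $Q_{ik}(i,i)$, $Q_{ik}(k,k)$ are nonzero constant multiples of $\lambda$. So $\cD^\infty(\lambda)\ne0$ if and only if $\tau=r(\lambda)$, where
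$$
r(\lambda)=\frac{Q_{ij}(k,k)\,Q_{ik}(i,i)}{Q_{ij}(i,i)\,Q_{ik}(k,k)}=C\Bigl(\lambda+\frac2\lambda\Bigr)+C'
$$
with constants $C\ne0$ and $C'$. Fix $\tau=r(\lambda_0)$. Then $\cD^\infty(\lambda_0)\ne0$, whereas over $K(\lambda)$, with $\lambda$ an indeterminate, there are no nonzero solutions.

It remains to pass to finite dimension. Let $A^N$ and $V^N$ be the quotients of $K[S]$ and $V^\infty$ by their parts of degree $>N$. Let $\cD^N(\lambda)$ be the space of functions $P(a,b,c)\in V_{a+b+c}$, defined for $a+b+c\le N$, which satisfy \eqref{P} in this range. By Lemma \ref{weight}, this is the component of $H^3(L_\lambda\otimes A^N,M_\lambda\otimes V^N)$ of weight zero and $t$-degree zero.

Choose $N_0$ such that some element of $\cD^\infty(\lambda_0)$ has a nonzero image in $\cD^{N_0}(\lambda_0)$. Over $K(\lambda)$, the finite-dimensional spaces $\cD^N$ have zero inverse limit. So for some $N\ge N_0$ the restriction map $\cD^N\to\cD^{N_0}$ is zero over $K(\lambda)$. The kernel of this map is itself the solution space of a linear system polynomial in $\lambda$, and it has the same generic dimension as $\cD^N$. By semicontinuity, at $\lambda_0$ this kernel has at least that dimension. It is also a proper subspace of $\cD^N(\lambda_0)$. Hence $\dim\cD^N(\lambda)$ jumps at $\lambda_0$, and we can take $A=A^N$, $V=V^N$.
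\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
Let $L'_\lambda$ be the direct sum of $L_\lambda$ and an abelian algebra of dimension $n-3$ acting trivially on $M_\lambda$. The complex of $L'_\lambda\otimes A$ is the tensor product of the complex of $L_\lambda\otimes A$ and an exterior algebra with zero differential. It thus contains the complex of $L_\lambda\otimes A$, shifted by $n-3$, as a direct summand. Consider the functions
$$
\lambda\mapsto\dim H^n(L'_\lambda\otimes A,M_\lambda\otimes V)
$$
for all finite-dimensional $(A,V)$. Each is constant outside a finite set. By Proposition \ref{jump}, each $\lambda_0\ne0,-1,-2$ is a jump of one of them.

If a formula as in the theorem existed, these functions would span a finite-dimensional real vector space. They would then all be constant outside one and the same finite set. As $K$ is infinite, this is a contradiction.

For the adjoint module, take the semidirect sum $L''_\lambda=L'_\lambda\ltimes M_\lambda$ and the square-zero extension $A''=A\oplus V$. Grade $L''_\lambda\otimes A''$ by the degrees in $M_\lambda$ and in $V$. An adjoint cochain of bidegree $(1,1)$ can be nonzero only on arguments of bidegree $(0,0)$, and takes values in $M_\lambda\otimes V$. So $C^*(L'_\lambda\otimes A,M_\lambda\otimes V)$ is a direct summand of $C^*(L''_\lambda\otimes A'',L''_\lambda\otimes A'')$. The jumps persist, and the same argument applies.
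\end{proof}

\begin{remark}
The proof does not cover finite ground fields. Nor does it decide whether a K\"unneth formula exists in degrees $n\ge3$ for trivial coefficients alone.
\end{remark}

\section{Structure functions}

Here $K=\mathbb C$. Let $\g_{-1}$ be a finite-dimensional space, let $\g_0\subseteq\mathfrak{gl}(\g_{-1})$ be a subalgebra, and let $\g=\bigoplus_{i\ge-1}\g_i$ be the Cartan prolongation of this pair. The structure functions of the corresponding $G$-structure are the elements of $H^2(\g_{-1},\g)$. Those of order $k$ take values in $\g_{k-2}$. Following \cite[\S5]{low}, the structure functions of the loop manifold are the elements of $H^2(\g_{-1}\otimes A,\g\otimes A)$ for $A=\mathbb C[t,t^{-1}]$.

Their description for compact Hermitian symmetric spaces in \cite[Theorem 5.2]{low} relies on Theorem 3.7 of that paper. The following statement replaces it, and holds for any $\g_0$ and any $A$.

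\begin{corollary}
\begin{align*}
H^2(\g_{-1}\otimes A,\g\otimes A)\simeq H^2(\g_{-1},\g)\otimes A\
&\oplus\ \Hom\Bigl(\g_{-1}\otimes\bar A,\ \frac{\mathfrak{gl}(\g_{-1})}{\g_0}\otimes A\Bigr)\\
&\oplus\ \Hom\bigl(\wedge^2(\g_{-1}\otimes\bar A),\ \g_{-1}\otimes A\bigr).
\end{align*}
The last two summands consist of structure functions of order $1$. In particular, all structure functions of order $\ge2$ are induced from those of the underlying manifold.
\end{corollary}

\begin{proof}
By the definition of the prolongation, $H^0(\g_{-1},\g)=\g_{-1}$, and every $1$-cocycle of $\g_{-1}$ with values in $\g_i$, $i\ge0$, is a coboundary. Every linear map $\g_{-1}\to\g_{-1}$ is a cocycle, and the coboundaries among these maps form $\g_0$. Hence $H^1(\g_{-1},\g)=\mathfrak{gl}(\g_{-1})/\g_0$. Now apply Corollary \ref{abelian}.
\end{proof}

\end{document}
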